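\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\pull}{$\mathcal{PULL}$}
\newcommand{\Prob}[1]{\mathbf{P}\left( #1 \right)}
\newcommand{\Ex}[1]{\mathbf{E}\left[ #1 \right]}
\newcommand{\Var}[1]{\mathbf{Var}\left[ #1 \right]}
\newcommand{\Probp}[1]{\mathbf{P}^{*}\left( #1 \right)}
\newcommand{\Exps}[1]{\mathbf{E}^{*}\left[ #1 \right]}
\newcommand{\Varp}[1]{\mathbf{Var}^{*}\left[ #1 \right]}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\colA}{\texttt{Alpha}}
\newcommand{\colB}{\texttt{Beta}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{\textbf{A Single-Potential Analysis of the Parallel Undecided-State
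Dynamics with Two Colors}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{Undecided-State Dynamics} with two colors, run in parallel rounds on
the complete graph with $n$ nodes, reaches consensus within $\bigO(\log n)$
rounds with high probability, from every configuration that contains a colored
node. Moreover, the majority color wins if its initial lead is
$\Omega(\sqrt{n\log n})$. These results are due to Clementi, Ghaffari,
Gual\`a, Natale, Pasquale and Scornavacca, whose proof follows the process
through seven regions of the configuration space.

We give a short proof with no division into phases. Encode the three states as
$+1$, $0$ and $-1$. We show that the variance of the states divided by their
squared mean, scaled and truncated at $1$, shrinks in expectation by a constant
factor in every round, from \emph{every} configuration. The consensus theorem
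follows using only the inequalities of Markov, Chebyshev and Cauchy--Schwarz.
Bernstein's inequality then identifies the winner, and the two known tightness
statements take a few more lines.
\end{abstract}

\section{Introduction}

In the \emph{Consensus} problem, $n$ anonymous nodes start with colors and must
all come to support the same one. The outcome has to be \emph{valid}, meaning
that the winning color was present at the start. The \emph{Undecided-State
Dynamics} (for short, the \emph{U-Dynamics}) attacks this problem with one extra
state. A node looks at a random node. If it is colored and sees a different
color, it becomes undecided. If it is undecided, it copies what it sees.
Otherwise it does nothing.

Angluin, Aspnes and Eisenstat~\cite{AAE08} analyzed this rule for two colors in
the \emph{sequential} model, where one node moves at a time. We consider the
\emph{parallel} \pull\ model, where all nodes move in every round. Here Clementi
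et al.~\cite{CGGNPS18} proved that two colors reach consensus within
$\bigO(\log n)$ rounds, with high probability,\footnote{An event holds
\emph{with high probability} (w.h.p.) if its probability is at least
$1-n^{-\Omega(1)}$. Throughout, $n$ is sufficiently large and $\log$ is the
natural logarithm.} however balanced the initial configuration is.

Their proof is long because the usual measure of progress, the \emph{bias}
between the two colors, behaves differently in different places. It has almost
no drift when few nodes are undecided, it fluctuates by much less than $\sqrt n$
when few nodes are colored, and it stops growing exponentially near consensus.
Accordingly, \cite{CGGNPS18} splits the configurations into seven regions and
determines the likely transitions among them. The balanced region calls for the
Berry--Esseen theorem, a hitting-time lemma for Markov chains, and a coupling
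with an auxiliary pruned process. The first and last stages call for results on
rumor spreading.

\subsubsection*{Our results}

We reprove both main theorems of~\cite{CGGNPS18}, including their tightness
statements, without any of these tools. Let $s$ be the bias and $m$ the number
of colored nodes, and put $v=m-s^2/n$. Our proof rests on the potential
\[
\Phi=\min\left\{1,\ \frac{512\,v}{s^2}\right\}.
\]
The quantity $v$ plays three roles. It vanishes exactly at the absorbing
configurations. It bounds the variance of the bias at the next round. Finally,
its expected growth factor is at most $9/16$ times the square of the expected
growth factor of the bias, \emph{whatever the number of undecided nodes}. This
last fact (Claim~\ref{claim:round}) is what makes the regions unnecessary.

It follows almost at once that $\Phi$ contracts in expectation when $\Phi<1$.
When $\Phi=1$, a change of measure shows that one round halves $\Phi$ with
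constant probability. The same computation covers a configuration with one
colored node and a configuration with $n$ of them.

The statements we obtain are slightly stronger than those
of~\cite{CGGNPS18}. The absorption time has a geometric tail, and a bias of
order $\sqrt{m\log n}$, rather than $\sqrt{n\log n}$, is enough for the majority
to win.

\subsubsection*{Further motivation and related work}

\noindent\textbf{On the U-Dynamics.}
The sequential analysis of~\cite{AAE08} is based on potential functions. One of
them is essentially $1/(s^2+2n)$, and separate ones handle the three corners of
the configuration space. Our $\Phi$ can be seen as a single function that does
all these jobs in the parallel model. Condon et al.~\cite{CHKM17} gave a simpler
analysis of the sequential process.

In the parallel model, Becchetti et al.~\cite{BCNPS15} treated $k$ colors when
the plurality leads by a constant factor. Recently, Cooper et
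al.~\cite{CMRSS26} handled any $k$ and arbitrary initial configurations. Their
bound is $\bigO(k\log n)$ for $k=\bigO(\sqrt n/\log^2 n)$, so it gives a second
proof of logarithmic convergence for two colors. That proof has several stages
and relies on Freedman's inequality. One of its stages also uses a ratio as a
potential, namely the sum of the squared color sizes divided by $m^2$.

\smallskip
\noindent\textbf{On some other consensus dynamics.}
The standard way to break symmetry goes back to Doerr et al.~\cite{DGMSS11}: a
small bias jumps to a large multiple of its standard deviation with constant
probability, and a large bias is then amplified. The two cases of our
Lemma~\ref{lemma:drift} descend from this scheme. For $h$-\textsc{Majority},
d'Amore et al.~\cite{DRSSV26} capture both effects in one potential argument,
which covers the second of the three phases of their analysis. They also suggest
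that such arguments may simplify symmetry breaking for other dynamics. Our
potential covers the entire run of the U-Dynamics, up to absorption. For
majority-type rules with two colors and no undecided state, Becker and
Panagiotou~\cite{BP26} obtain limit laws for the consensus time.

\smallskip
\noindent\textbf{On the techniques.}
Deriving a logarithmic hitting time from a contracting potential is known as
multiplicative drift analysis~\cite{DJW12}. Bounding a probability from below by
tilting the distribution and applying Cauchy--Schwarz to the likelihood ratio is
a classical device from large deviations and statistics. We spell out both
arguments where we use them.

\section{Preliminaries}\label{sec:preli}

A configuration is a vector $\x\in\{-1,0,+1\}^n$, where $+1$ stands for color
\colA, $-1$ for color \colB, and $0$ for the undecided state. In each round,
every node $u$ independently pulls a node $w_u$, chosen uniformly among all $n$
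nodes,\footnote{So a node may pull itself, as in the formulas
of~\cite{CGGNPS18} and in~\cite{CMRSS26}.} and replaces $x_u$ with the sign of
$x_u+x_{w_u}$ (see Table~\ref{tab:rule}). We call the resulting Markov chain
$\{\X_t\}_{t\geq0}$ the \emph{U-Process}. Its absorbing configurations are the
three in which all nodes have the same state.

\begin{table}[!ht]
\centering
\begin{tabular}{|c||c|c|c|}
\hline
$x_u \,\backslash\, x_{w_u}$ & $-1$ & $0$ & $+1$\\
\hline\hline
$-1$ & $-1$ & $-1$ & $0$\\
\hline
$0$ & $-1$ & $0$ & $+1$\\
\hline
$+1$ & $0$ & $+1$ & $+1$\\
\hline
\end{tabular}
\caption{The new state of node $u$.}\label{tab:rule}
\end{table}

Let $a$, $b$ and $q$ be the numbers of \colA, \colB\ and undecided nodes in
$\x$. Let $s=a-b=\sum_u x_u$ be the \emph{bias}, let $m=a+b=\sum_u x_u^2$ be the
number of colored nodes, and define
\begin{equation}\label{eq:v}
v=\sum_u\left(x_u-\frac sn\right)^2=m-\frac{s^2}{n}=\frac{qm+4ab}{n}\,.
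\end{equation}
Thus $v\leq m$, and $v=0$ exactly when $\x$ is absorbing. Since $nv$ is an
integer, $v\geq1/n$ in every other configuration. We write $s(\y)$, $v(\y)$, and
so on for the same quantities in another configuration $\y$. When the current
configuration $\x$ is fixed, $\X'$ denotes the next one, and $A,B,S,M,V$ denote
the values of $a,b,s,m,v$ in $\X'$.

\subsection{The expected evolution of the U-Process}

An \colA\ node keeps its color with probability $(a+q)/n$, and an undecided node
acquires that color with probability $a/n$. Hence $\Ex{A}=a(a+2q)/n$ and,
symmetrically, $\Ex{B}=b(b+2q)/n$. Set $\theta=q/n$. Subtracting and adding
these two equations, and using $a^2+b^2=(m^2+s^2)/2$ and $m/n=1-\theta$, we get
\begin{equation}\label{eq:means}
\mu:=\Ex{S}=(1+\theta)\,s\,,
\qquad
\Ex{M}=\frac{1+3\theta}{2}\,m+\frac{s^2}{2n}\,.
\end{equation}

Let $N$ be the number of nodes that change state in the round. Each of $S-s$ and
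$M-m$ is a sum of independent terms, one per node. The term of a node is $\pm1$
if the node changes state and $0$ otherwise. Bounding the variance of each term
by its second moment gives
\begin{equation}\label{eq:changes}
\Var{S}\leq\Ex{N},\qquad \Var{M}\leq\Ex{N},\qquad \Ex{M}\leq m+\Ex{N}.
\end{equation}
Note that~\eqref{eq:changes} only requires the pulls to be independent. They
need not be uniform.

\begin{claim}[One round]\label{claim:round}
For every configuration, $\Var{S}$, $\Var{M}$ and $\Ex{N}$ are at most $v$, and
\begin{equation}\label{eq:key}
\Ex{V}\ \leq\ \Ex{M}-\frac{\mu^2}{n}\ \leq\ \frac{9}{16}\,(1+\theta)^2\,v\,.
\end{equation}
\end{claim}

\begin{proof}
We have $\Ex{N}=(qm+2ab)/n\leq v$, so the first statement follows
from~\eqref{eq:changes}. The first inequality in~\eqref{eq:key} holds because
$\Ex{S^2}\geq\mu^2$. For the second one, we use~\eqref{eq:means} and
$(1+\theta)^2-\frac12\geq\frac{1+3\theta}{2}$ to get
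\[
\Ex{M}-\frac{\mu^2}{n}
=\frac{1+3\theta}{2}\,m-\left((1+\theta)^2-\frac12\right)\frac{s^2}{n}
\leq\frac{1+3\theta}{2}\,v\,.
\]
Finally, $\frac{9}{16}(1+\theta)^2-\frac{1+3\theta}{2}=\frac{(1-3\theta)^2}{16}\geq0$.
\end{proof}

\section{Main results and the potential of the U-Process}\label{sec:overview}

The next two theorems imply Theorems~3.1 and~3.2 in the arXiv version
of~\cite{CGGNPS18}.

\begin{theorem}[Consensus]\label{thm:consensus}
There is an absolute constant $\rho\in(0,1)$ such that, for every initial
configuration and every $t\geq0$,
\[
\Prob{\X_t\text{ is not absorbing}}\leq n^3\rho^{\,t}.
\]
In particular, let $T=\lceil 4\log n/\log(1/\rho)\rceil=\bigO(\log n)$. Then
$\X_T$ is absorbing with probability at least $1-1/n$. If at least one node is
initially colored, then with probability at least $1-(T+1)/n$ all nodes of
$\X_T$ support the same color, and this color is valid.
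\end{theorem}

\begin{theorem}[Plurality consensus]\label{thm:majority}
There is an absolute constant $C$ such that, for every initial configuration
with bias $s>0$ and $m$ colored nodes,
\begin{equation}\label{eq:majority}
\Prob{a(\X_T)=n}\ \geq\ 1-C\exp\left(-\frac{s^2}{140\,m}\right)-\frac2n\,.
\end{equation}
In particular, for every constant $\gamma>0$, if $s\geq\gamma\sqrt{n\log n}$
then \colA\ wins within $\bigO(\log n)$ rounds, w.h.p. The result is almost
tight in the following two senses.
\begin{enumerate}
\item[(i)] From every configuration with $m\geq1$ and $|s|\leq n^{2/3}$, the
process needs $\Omega(\log n)$ rounds to be absorbed, w.h.p. This includes all
configurations with $|s|=\Theta(\sqrt{n\log n})$.
\item[(ii)] For every constant $c>0$, from every configuration with $q=0$ and
$|s|\leq c\sqrt n$, each color wins with probability $\Omega(1)$. In particular,
the minority can win with constant probability when $|s|=\Theta(\sqrt n)$.
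\end{enumerate}
\end{theorem}

\noindent\textbf{Outline of the two proofs.}
Define $\Phi(\x)=0$ if $\x$ is absorbing, and otherwise
\[
\Phi(\x)=\min\left\{1,\ \frac{512\,v}{s^2}\right\},
\]
with the convention that the minimum is $1$ when $s=0$. Since $v\geq1/n$ and
$s^2\leq n^2$, we have
\begin{equation}\label{eq:range}
n^{-3}\leq\Phi(\x)\leq1\qquad\text{for every non-absorbing }\x.
\end{equation}
Theorem~\ref{thm:consensus} follows from~\eqref{eq:range} and the inequality
$\Ex{\Phi(\X')}\leq\rho\,\Phi(\x)$, which we prove in
Section~\ref{sec:consensus}. Its case $\Phi(\x)=1$ is prepared in
Section~\ref{sec:break}. Once the time bound is known,
Theorem~\ref{thm:majority} only requires the bias to stay positive for $T$
rounds. We deduce this from~\eqref{eq:key} in Section~\ref{sec:majority}.
Statements (i) and (ii) are proved in Section~\ref{sec:tight}.

\section{Symmetry breaking}\label{sec:break}

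We show that, from a balanced configuration, one round creates a bias of any
prescribed number of units $\sqrt M$ with constant probability. The idea is to
push about $\sqrt m$ nodes to pull \colA. Such a push makes the desired event
likely, and yet it barely changes the distribution of the pulls.

\begin{lemma}[Symmetry breaking]\label{lemma:break}
For every constant $h\geq1$ there is a constant $p(h)\in(0,1/4]$ such that the
following holds for all sufficiently large $n$. If $m\geq1$, $a\geq m/3$ and
$|s|\leq h\sqrt m$, then
\[
\Prob{S>h\sqrt M}\geq p(h)\,.
\]
\end{lemma}

\begin{proof}
Let $k=640h^2$, $d=k\sqrt m$ and $\delta=d/n$, and assume $n\geq k^2$. Then
$\delta\leq1$ and $a\leq(n+h\sqrt n)/2\leq2n/3$. In a \emph{pushed round}, each
node independently pulls a uniform \colA\ node with probability $\delta$, and a
uniform node otherwise. We mark with a star the probabilities and moments that
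refer to this round. Let $\mathcal E$ be the event $S>h\sqrt M$.

\smallskip\noindent\emph{The event is likely in the pushed round.}
If all nodes pulled \colA, the new bias would be $s+n-a$. So, by linearity and
because $|\mu|\leq2|s|$ and $k\geq24h$,
\[
\Exps{S}=(1-\delta)\mu+\delta(s+n-a)\ \geq\ \frac d3-2h\sqrt m\ \geq\ \frac d4\,.
\]
Moreover, $\Exps{N}\leq v+\delta n\leq m+k\sqrt m\leq2km$. Hence
\eqref{eq:changes} gives $\Varp{S}\leq2km$ and $\Exps{M}\leq3km$. Since
$d^2=k^2m$, the inequalities of Chebyshev and Markov yield
\[
\Probp{S\leq\frac d8}+\Probp{M\geq\frac{d^2}{64h^2}}
\ \leq\ \frac{128}{k}+\frac{192h^2}{k}\ \leq\ \frac12\,.
\]
If neither of these two events occurs, then $S>d/8>h\sqrt M$. Thus
$\Probp{\mathcal E}\geq1/2$.

\smallskip\noindent\emph{Back to the original round.}
The likelihood ratio of the pushed pulls with respect to the uniform ones is
\[
\Lambda=\prod_u\left(1-\delta+\frac{\delta n}{a}\,\mathbf 1\{x_{w_u}=+1\}\right).
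\]
Under uniform pulls the factors are independent. Each has mean $1$ and variance
at most $\delta^2n/a=k^2m/(an)\leq3k^2/n$. Therefore
$\Ex{\Lambda^2}\leq(1+3k^2/n)^n\leq e^{3k^2}$, and by Cauchy--Schwarz
\[
\frac14\ \leq\ \Probp{\mathcal E}^2
=\Ex{\Lambda\,\mathbf 1_{\mathcal E}}^2\ \leq\ e^{3k^2}\,\Prob{\mathcal E}.
\]
The lemma follows with $p(h)=e^{-3k^2}/4$.
\end{proof}

\section{Convergence to consensus}\label{sec:consensus}

\begin{lemma}[Contraction]\label{lemma:drift}
Let $\rho=1-p(32)/2$. For every configuration $\x$,
\[
\Ex{\Phi(\X')}\leq\rho\,\Phi(\x)\,.
\]
\end{lemma}

\begin{proof}
If $\x$ is absorbing, both sides are $0$.

Suppose that $0<\Phi(\x)<1$. Then $s\neq0$, $\mu\neq0$ and
$\Phi(\x)=512v/s^2$. For every outcome of the round,
\[
\Phi(\X')\ \leq\ \frac43\cdot\frac{512\,V}{\mu^2}+\frac{64\,(S-\mu)^2}{\mu^2}\,.
\]
Indeed, if $|S-\mu|\geq|\mu|/8$ then the second term is at least $1$. Otherwise
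$S^2\geq\frac{49}{64}\mu^2\geq\frac34\mu^2$, and the first term is at least
$512V/S^2$. We take expectations and apply Claim~\ref{claim:round}, recalling
that $\mu^2=(1+\theta)^2s^2\geq s^2$:
\[
\Ex{\Phi(\X')}\ \leq\ \frac43\cdot\frac9{16}\cdot\frac{512\,v}{s^2}+\frac{64\,v}{s^2}
\ =\ \frac78\,\Phi(\x)\ \leq\ \rho\,\Phi(\x)\,.
\]

Suppose now that $\Phi(\x)=1$. Then $m\geq1$ and $s^2\leq512v\leq32^2m$, and by
symmetry we may assume $a\geq b$. By Lemma~\ref{lemma:break}, with probability
at least $p(32)$ we have $S>32\sqrt M$, and in that case
$\Phi(\X')\leq512M/S^2\leq1/2$. Since $\Phi\leq1$ always, we get
$\Ex{\Phi(\X')}\leq1-p(32)/2=\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:consensus}]
Iterating Lemma~\ref{lemma:drift} gives $\Ex{\Phi(\X_t)}\leq\rho^t$.
By~\eqref{eq:range} and Markov's inequality, $\X_t$ is non-absorbing with
probability at most $n^3\rho^t$. For $t=T$ this is at most $1/n$.

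It remains to rule out the all-undecided configuration. Consider a configuration
with $m\geq1$ and, say, $a\geq b$. The next configuration can be all-undecided
only if $b\geq1$, every \colA\ node pulls \colB, and every \colB\ node pulls
\colA. This has probability at most $(b/n)^a(a/n)\leq2^{-a}a/n\leq1/n$. Hence,
if at least one node is initially colored,
\begin{equation}\label{eq:collapse}
\Prob{q(\X_t)=n}\leq t/n\qquad\text{for every }t\geq0\,.
\end{equation}
The winning color is valid because an absent color can never appear.
\end{proof}

\section{Convergence to the majority}\label{sec:majority}

Inequality~\eqref{eq:key} suggests that $s^2/m$ grows geometrically until it is
of order $n$. We check that it does so with exponentially small failure
probability.

\begin{lemma}[The lead grows]\label{lemma:lead}
Let $0<z\leq n/7$, and consider a configuration with $s>0$ and $s^2\geq zm$.
With probability at least $1-2e^{-z/140}$, we have $S>0$ and
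$S^2\geq\frac{49}{48}\,zM$.
\end{lemma}

\begin{proof}
By Claim~\ref{claim:round}, both $S$ and $M$ have variance at most $m$. We apply
Bernstein's inequality (Appendix~\ref{apx:bernstein}) with
$\lambda=s/8\leq m/8$. Each of the events $S\leq\mu-s/8$ and $M\geq\Ex{M}+s/8$
has probability at most
\[
\exp\left(-\frac{s^2/64}{2m+m/6}\right)\leq e^{-z/140}.
\]
Suppose that neither occurs. Then $S\geq\frac78\mu>0$. Substituting
$(1+\theta)^2=\mu^2/s^2$ and $v=m-s^2/n$ into~\eqref{eq:key} gives
\[
\Ex{M}\ \leq\ \mu^2\left(\frac{9m}{16s^2}+\frac{7}{16n}\right)\ \leq\ \frac58\cdot\frac{\mu^2}{z}\,.
\]
Since also $s\leq m\leq s^2/z\leq\mu^2/z$, we conclude that
\[
zM\ \leq\ \left(\frac58+\frac18\right)\mu^2\ \leq\ \frac34\cdot\frac{64}{49}\,S^2\ =\ \frac{48}{49}\,S^2.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of~\eqref{eq:majority}]
Let $z=s^2/m$ and $C=2/(1-e^{-1/6720})$. If $z<1$ the bound is trivial, so
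assume $z\geq1$. Put $z_t=\min\{(49/48)^tz,\ n/7\}$, and call round $t$
\emph{good} if $s(\X_t)>0$ and $s(\X_t)^2\geq z_t\,m(\X_t)$. Round $0$ is good.
By Lemma~\ref{lemma:lead}, if round $t$ is good then so is round $t+1$, except
with probability $2e^{-z_t/140}$. Since $(49/48)^tz\geq z+t/48$, the probability
that round $T$ is not good is at most
\[
2\sum_{t<T}e^{-z_t/140}
\ \leq\ 2\sum_{t\geq0}e^{-(z+t/48)/140}+2Te^{-n/980}
\ \leq\ Ce^{-z/140}+\frac1n\,.
\]
By Theorem~\ref{thm:consensus}, $\X_T$ is absorbing except with probability
$1/n$. The only absorbing configuration with positive bias is the one with
$a=n$, so~\eqref{eq:majority} follows. If $s\geq\gamma\sqrt{n\log n}$, then
$z\geq\gamma^2\log n$ and the failure probability is at most
$Cn^{-\gamma^2/140}+2/n$.
\end{proof}

\section{On the tightness of Theorem~\ref{thm:majority}}\label{sec:tight}

\begin{proof}[Proof of (i)]
In every configuration, $\Ex{|S|}\leq|\mu|+\sqrt{\Var{S}}\leq2|s|+\sqrt n$. Hence
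$\Ex{|s(\X_t)|}+\sqrt n$ at most doubles in each round, and
$\Ex{|s(\X_t)|}\leq2^t(n^{2/3}+\sqrt n)$. For $t=\lfloor\frac14\log_2n\rfloor$,
Markov's inequality gives $\Prob{|s(\X_t)|=n}\leq2n^{-1/12}$. Together
with~\eqref{eq:collapse}, this shows that $\X_t$ is not absorbing, w.h.p.
\end{proof}

\begin{proof}[Proof of (ii)]
By symmetry it suffices to consider \colA, whatever the sign of $s$. Fix a
constant $h\geq\max\{1,c\}$ with $Ce^{-h^2/140}\leq1/4$. We have $m=n$ and
$a\geq(n-c\sqrt n)/2\geq n/3$, so Lemma~\ref{lemma:break} applies. With
probability at least $p(h)$, the first round leads to a configuration with
$S>h\sqrt M$. From there, by~\eqref{eq:majority}, \colA\ wins with probability
at least $3/4-2/n\geq1/2$.
\end{proof}

\section{Conclusions}

The binary U-Dynamics can be analyzed by following one number, the ratio between
the variance of the states and their squared mean. The growth of the colored
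population, the amplification of the bias, and the extinction of the minority
and of the undecided nodes all follow from inequality~\eqref{eq:key}.

We made no attempt to optimize constants. Those coming from
Lemma~\ref{lemma:break} are astronomically large, so our bounds are purely
asymptotic, and a short proof with a realistic constant in front of $\log n$
would be of interest. We also leave open whether one potential can yield the
bounds of~\cite{CMRSS26} for more than two colors.

\appendix
\section{A useful inequality}\label{apx:bernstein}

We use Bernstein's inequality, only in Lemma~\ref{lemma:lead}, in the following
form (see~\cite[Chapter~2]{BLM13}). Let $Y=\sum_uY_u$ be a sum of independent
random variables with $|Y_u-\Ex{Y_u}|\leq2$, and suppose that
$\Var{Y}\leq\sigma^2$. Then, for every $\lambda>0$, each of
$\Prob{Y\geq\Ex{Y}+\lambda}$ and $\Prob{Y\leq\Ex{Y}-\lambda}$ is at most
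\[
\exp\left(-\frac{\lambda^2}{2\sigma^2+4\lambda/3}\right).
\]

\end{document}
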